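\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\renewcommand\O{\mathcal O}
\newcommand\PP{\mathbb P}
\newcommand\Z{\mathbb Z}
\newcommand\cC{\mathcal C}
\newcommand\Def{\mathsf{Def}}
\renewcommand\bar{\overline}
\newcommand\beq[1]{\begin{equation}\label{#1}}
\newcommand\eeq{\end{equation}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}

\title{Log-concavity of Severi degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $N_\delta$ be the degree of the Severi variety of irreducible $\delta$-nodal curves in a linear system $|L|$. We prove the Newton inequality $\delta N_\delta^2\ge(\delta+1)N_{\delta-1}N_{\delta+1}$ on every surface when $L$ is $(3\delta-1)$-very ample and $L^2\ge28\delta$, and for plane curves of degree $d$ when $\delta\le d(d+3)/10$.

The proof applies the Hodge index theorem twice: to a surface of $(\delta-1)$-nodal curves, and to the total space of a family of $\delta$-nodal curves.

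On a very general primitively polarised $K3$ surface of large genus we show that the whole sequence $N_\delta$ is log-concave. The corresponding counts on abelian surfaces need not be.
\end{abstract}
\maketitle

\section{Introduction}
Let $S$ be a smooth complex projective surface and $L$ a very ample line bundle on it. The Severi variety $V_\delta\subset|L|$ parametrises the irreducible curves which have $\delta$ nodes and no other singularities. In all the cases we consider it has codimension $\delta$, and the \emph{Severi degree} $N_\delta$ is the number of its points in a general $\PP^\delta\subset|L|$. For plane quintics, for instance, these numbers are
\beq{quintic}
1,\ \ 48,\ \ 882,\ \ 7915,\ \ 36855,\ \ 87192,\ \ 87304.
\eeq

There are many ways to compute Severi degrees. For the plane one has the recursions of Ran \cite{R} and Caporaso-Harris \cite{CH}, and the floor diagrams of \cite{FM}. For $K3$ and abelian surfaces there are the formulae of Bryan-Leung \cite{BL1, BL2}. When $L$ is ample enough compared with $\delta$ there are the universal polynomials predicted by G\"ottsche \cite{G} and established in \cite{KST, Tz}. Much less is known about how $N_\delta$ varies with $\delta$. Su, Xie and Yu \cite{SXY} recently conjectured that the local analogues of these numbers, attached to the Severi strata of a plane curve singularity, form a log-concave sequence. We study the same question for the classical Severi degrees, where we know of no earlier result.

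We prove the stronger inequality
\beq{newton}
N_\delta^2\ \ge\ \Big(1+\frac1\delta\Big)N_{\delta-1}N_{\delta+1},
\eeq
which says that $\delta!\,N_\delta$ is log-concave. By Theorem \ref{main} it holds on any surface once $L$ is $(3\delta-1)$-very ample and $L^2\ge28\delta$. For plane curves of degree $d$ it holds for all
$$
\delta\ \le\ \tfrac15\dim|L|\ =\ \tfrac1{10}\,d(d+3).
$$
This range is quadratic in $d$, whereas the universal polynomials are known to apply for $\delta\le2d-2$ \cite{KS}. For $K3$ surfaces of large genus, Theorem \ref{K3} gives log-concavity for every $\delta$. We do not achieve this for the plane, where the question stays open for $\delta>d(d+3)/10$.

The case $\delta=1$ shows how the proof goes. The singular members of a general net form a reduced plane curve $D$. Assuming no member is reducible, $D$ has degree $N_1$ and has $N_2$ nodes. Therefore
$$
N_1^2\ =\ D^2\ \ge\ 2N_2.
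$$

In general we replace the net by the surface $\Sigma$ of $(\delta-1)$-nodal curves in a general $\PP^{\delta+1}$. Its hyperplane class $H$ has $H^2=N_{\delta-1}$. The curves with an extra node form a divisor $D\subset\Sigma$ with $D.H=\delta N_\delta$, and each irreducible $(\delta+1)$-nodal curve gives $\binom{\delta+1}2$ nodes of $D$. So \eqref{newton} follows from the Hodge index theorem if the rest of $D^2$ is nonnegative. The difficulty is that for $\delta\ge2$ the nodes can collide, and each collision counts against us. We bound the number of collisions by a second use of the index theorem, on the universal curve.

\subsection*{Motivation} Many log-concave sequences are explained by the Khovanskii-Teissier inequalities, as the mixed degrees of two nef classes on one variety; see \cite{Hu}. This does not apply directly to Severi degrees, since changing $\delta$ changes the genus of the curves and so the moduli space. But if the discriminant of $|L|$ were a union of hypersurfaces in general position, the degrees of its strata would be the elementary symmetric functions of their degrees, and \eqref{newton} would follow from Newton's inequalities. Our result says that, in the ranges above, the worse singularities of the true discriminant work in our favour.

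\subsection*{Notation}
We call $L$ \emph{$n$-very ample} if every subscheme of $S$ of length $n+1$ imposes independent conditions on $H^0(L)$. For a reduced curve $C\subset S$ we write $\delta(C)$ for the sum of the delta invariants of its singularities. The symbols $A_1,\,A_2,\,A_3,\,D_4$ denote a node, a cusp, a tacnode and an ordinary triple point. We use $H$ for $\O_{|L|}(1)$, and omit pullbacks of line bundles from the notation. The integer $\delta$ is at least 1.

\section{Degenerations of nodal curves}
First we need to know which curves occur in a general one parameter family of $\delta$-nodal curves. For the plane this goes back to Diaz and Harris \cite{DH2}. To treat both of our cases at once we use the argument of \cite[Proposition 2.1]{KST}, carried one codimension further.

\begin{prop} \label{list}
Suppose that $V_\delta\ne\emptyset$, and that either $L$ is $(\delta+1)$-very ample or $S=\PP^2$. Let $\PP^{\delta+1}\subset|L|$ be general. Then every curve in $\bar V_\delta\cap\PP^{\delta+1}$ is reduced. The singularities of any reduced $C\in\PP^{\delta+1}$ with $\delta(C)\ge\delta$ are one of
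$$
\delta A_1,\quad(\delta+1)A_1,\quad A_2+(\delta-1)A_1,\quad A_3+(\delta-2)A_1,\quad D_4+(\delta-3)A_1,
$$
and the germ of $\PP^{\delta+1}$ at $C$ maps smoothly to the product $\Def$ of their miniversal deformation spaces.
\end{prop}

\begin{proof}
A reduced curve $C$ has a conductor ideal $\mathfrak a\subset\O_S$, of colength $\delta(C)$, and an equisingular ideal $ES\subset\mathfrak a$. Tangent vectors to the equisingular stratum of $|L|$ through $C$ are given by sections of $ES\otimes L$, and for simple singularities $ES$ is the Tjurina ideal \cite{DH1, GLS}. At a singular point the colength of $ES$ is
$$
\sum\binom{m_q+1}2-\#\{q\text{ free}\}-1,
$$
where $q$ runs through the essential infinitely near points, $m_q$ is the multiplicity, and the singular point itself counts as free \cite{GLS, KP}. Subtracting $\sum\binom{m_q}2$, we find that $\mathfrak a/ES$ has length 0 at a node, length 1 at $A_2,\,A_3$ and $D_4$, and length at least 2 at any other singularity.

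Suppose that $\delta(C)\ge\delta$. We claim that
\beq{onto}
H^0(L)\longrightarrow H^0(L\otimes\O_S/I)
\eeq
is onto for every ideal $I$ of colength $\le\delta+2$ which contains, or is contained in, $\mathfrak a$. This is immediate if $L$ is $(\delta+1)$-very ample. For a plane curve of degree $d$ with normalisation $\nu\colon\bar C\to C$, the sequence
$$
0\to\O(-2)\to\mathfrak a(d-2)\to\nu_*\omega_{\bar C}(1)\to0
$$
gives $H^1(\mathfrak a(d-2))=0$. If $J$ has finite colength and $H^1(J(n))=0$ with $n\ge0$, then $J(n+1)$ is globally generated by Castelnuovo-Mumford regularity. So $H^1(J'(n+1))=0$ for any $J'\subset J$ with $J/J'$ of length 1. Applying this at most twice proves the claim.

We now go through the curves in turn.

$\bullet$ Suppose $C$ is reduced, $\delta(C)\ge\delta$, and $ES$ has colength $\ge\delta+2$. Choose $I\supset ES$ of colength $\delta+2$ as in the claim. Then \eqref{onto} shows that the equisingular stratum of $C$ has codimension $\ge\delta+2$. There are finitely many strata, so $\PP^{\delta+1}$ misses all such curves.

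$\bullet$ Suppose $C$ is reduced, $\delta(C)\ge\delta$, and $ES$ has colength $\le\delta+1$. By the first paragraph its singularities are on our list. Taking $I=ES$ in \eqref{onto} shows that $|L|\to\Def$ is smooth at $C$. A general $\PP^{\delta+1}$ is transverse to the equisingular strata, so it too maps smoothly to $\Def$.

$\bullet$ Suppose $L$ is $(\delta+1)$-very ample. At a general point of a family of nonreduced curves, the tangent vectors to the family vanish along a multiple component. Choosing $\delta+2$ points on this component shows that the family has codimension $\ge\delta+2$.

$\bullet$ Suppose $S=\PP^2$. Integral plane curves of degree $e$ and geometric genus $\gamma$ move in dimension $3e+\gamma-1$ \cite{Ha}. Let $g$ be the geometric genus of the curves in $V_\delta$. Any curve in $\bar V_\delta$ is the image of a stable map of genus $g$, so the geometric genera of its distinct components add up to at most $g$. The nonreduced ones therefore have dimension $\le3(d-1)+g-1=\dim V_\delta-3$, and $\PP^{\delta+1}$ misses them.
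\end{proof}

Until Theorem \ref{main} we work under the hypotheses of Proposition \ref{list}. As in its proof, the nodes of a curve with at most $\delta+1$ of them impose independent conditions. So $\bar V_j$ has codimension $j$ and degree $N_j$ for $j\le\delta+1$, unless it is empty. Define
$$
\Gamma\to\bar V_\delta\cap\PP^{\delta+1}\qquad\text{and}\qquad\Sigma\to\bar V_{\delta-1}\cap\PP^{\delta+1}
$$
to be the normalisations. Thus $\Gamma$ is a smooth, possibly disconnected, curve, and $\Sigma$ is a normal surface. By semicontinuity every curve $C$ parametrised by $\Gamma$ has $\delta(C)\ge\delta$, so is on our list.

We can now write down local models. In the miniversal deformation of a singularity, let $W_j$ be the closure of the locus of $j$-nodal curves. Each branch of $\bar V_j\cap\PP^{\delta+1}$ at $C$ is the preimage of a branch of some $\prod_pW_{j_p}\subset\Def$ with $\sum j_p=j$, where $p$ runs through the singular points of $C$. For a node, $W_0$ is a line and $W_1$ its origin. The other cases are as follows.

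\begin{itemize}
\item[$(A_2)$] Here $W_0$ is the plane of curves $y^2=x^3+\alpha x+\beta$, and $W_1$ is the cuspidal curve parametrised by $y^2=(x-s)^2(x+2s)$.
\item[$(A_3)$] Here $W_2$ is the smooth curve parametrised by $y^2=(x^2-s)^2$. The normalisation of $W_1$ is the plane of curves
$$
y^2=(x-v)^2\big((x+v)^2+w\big),
$$
in which the preimage of $W_2$ is the line $w=0$, with $s=v^2$.
\item[$(D_4)$] In the family $xy(x+y+s)+\alpha x+\beta y+\gamma=0$, the locus $W_3$ is the $s$-axis. It lies on each of the three smooth sheets of $W_2$. These sheets are permuted by the symmetries of the singularity, and one of them is $\{\beta=\gamma=0\}$.
\end{itemize}
In each case $s$ is a local coordinate on $\Gamma$. We also see that $\Sigma$ is smooth at all points lying over $\bar V_\delta$.

\section{The universal curve}
Let $c,\,t,\,r$ be the numbers of curves in $\Gamma$ with a cusp, a tacnode and a triple point respectively. The universal curve $X\subset S\times\Gamma$ is a divisor in the class $L+H$. By the local models it is a surface with ordinary singularities. That is, two smooth sheets cross transversally along a double curve, except at $c$ pinch points and $r$ triple points.

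Let $B$ be the normalisation of the double curve. It parametrises curves in $\Gamma$ together with a marked node, and it is immersed in $S\times\Gamma$. The projection $\rho\colon B\to\Gamma$ has degree $\delta$. It has one simple ramification point for each tacnode, and no others. Set
$$
a:=\deg_BH=\delta N_\delta,\qquad z:=\deg_BL\ge0,\qquad k:=\deg_BK_S,\qquad\epsilon:=\frac{2\delta}{L^2}\,.
$$
The identities in the next proof are instances of the classical formulae for surfaces with ordinary singularities \cite[\S4.6]{GH}; for the plane compare the divisor relations of \cite{DH2}. What matters for us is the inequality.

\begin{prop} \label{hodge}
We have
\beq{cusps}
c\ =\ 2(a+z+k)-2t-6r
\eeq
and
\beq{bound1}
2t+9r\ \le\ (1-2\epsilon)a+(1+4\epsilon)z+2k.
\eeq
\end{prop}

\begin{proof}
The normalisation $\cC$ of $X$ is a smooth surface. Let $\Lambda\subset\cC$ be the reduced preimage of the double curve, so that $K_\cC+\Lambda=K_S+K_\Gamma+L+H$. It has $3r$ nodes, and its normalisation $\widetilde\Lambda$ is a double cover of $B$ branched at the $c$ pinch points. Computing $\deg K_{\widetilde\Lambda}$ by adjunction and by Riemann-Hurwitz gives
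$$
2(k+\delta\deg K_\Gamma+z+a)-6r\ =\ 2(\delta\deg K_\Gamma+t)+c,
$$
which is \eqref{cusps}.

The normal bundle $M$ of $\widetilde\Lambda\to\cC$ has degree $\Lambda^2-6r$. The normal bundle $M'$ of $B\to S\times\Gamma$ has rank 2 and degree $t-k$. If $\iota$ is the covering involution of $\widetilde\Lambda\to B$, then the tangent planes to the two sheets of $X$ define a map
$$
M\otimes\iota^*M\longrightarrow\det M'\qquad\text{on }\widetilde\Lambda.
$$
It is an isomorphism wherever the sheets are transverse. At a pinch point $\cC\to S\times\Gamma$ has the form $(\xi,\eta)\mapsto(\xi,\xi\eta,\eta^2)$ with $\Lambda=\{\xi=0\}$. There our map is $(1,\eta)\wedge(1,-\eta)=-2\eta$, which has a simple zero. Hence $2(\Lambda^2-6r)+c=2(t-k)$, and by \eqref{cusps},
$$
\Lambda^2\ =\ 2t+9r-a-z-2k.
$$

On $\cC$ we also have $\Lambda.L=2z$, while $L$ has self-intersection $N_\delta L^2$ because $\cC\to S$ has degree $N_\delta$. The class $\Lambda-\epsilon L$ has degree zero on the fibres of $\cC\to\Gamma$. These fibres are connected, since the curves in $V_\delta$ are irreducible. So the Hodge index theorem, applied to each connected component of $\cC$, gives
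$$
0\ \ge\ (\Lambda-\epsilon L)^2\ =\ \Lambda^2-4\epsilon z+2\epsilon a.
$$
This is \eqref{bound1}.
\end{proof}

We will need two more elementary bounds. The first takes over from \eqref{bound1} when $K_S$ is large.

\begin{prop} \label{easy}
If $L$ is $(3\delta-1)$-very ample then
\beq{bound2}
5t+12r\ \le\ 6z+2k.
\eeq
If $(S,L)=(\PP^2,\O(d))$ then $\deg_B\O_{\PP^2}(1)\le(d-1)N_\delta$.
\end{prop}

\begin{proof}
Let $J$ be the pullback to $B$ of the rank 3 bundle of 1-jets of $L$. It has degree $3z+k$, so $\rho_*J$ has degree $3z+k-\frac32t$. Evaluation at the nodes defines
$$
H^0(L)\otimes\O_\Gamma\longrightarrow\rho_*J,
$$
which is generically onto by $(3\delta-1)$-very ampleness. Its image is globally generated, so its cokernel has length at most $\deg\rho_*J$. At a triple point three of the jets coincide, so the rank drops by at least 6. At a tacnode a section $F$ is sent to $(F,F_x,F_y)$ together with the $x$-derivatives of these three functions. Since $F_x$ appears twice, the rank drops by at least 1. Thus $t+6r\le3z+k-\frac32t$, which is \eqref{bound2}.

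For the second statement fix a general line $\ell\subset\PP^2$. The discriminant of the degree $d$ cover $X\cap(\ell\times\Gamma)\to\Gamma$ is a section of $H^{\otimes(2d-2)}$, nonzero on each component of $\Gamma$. The points of $B$ over $\ell$ give distinct singular points of this cover, each of which contributes at least 2 to the degree of the discriminant.
\end{proof}

\section{The Severi surface}
Through a $\delta$-nodal curve in $\Gamma$ there pass $\delta$ branches of $\bar V_{\delta-1}$, one for each choice of a node to smooth. Smoothing the marked node therefore defines a map $j\colon B\to\Sigma$, which is birational onto its image $D$. This image lies in the smooth locus of $\Sigma$.

\begin{prop} \label{self}
The self-intersection of $D$ satisfies
$$
D^2\ \ge\ \delta(\delta+1)N_{\delta+1}+E,\qquad\text{where}\quad E:=7a+7z+6k-8t-21r.
$$
\end{prop}

\begin{proof}
By the local models $j$ is an immersion except at the $c$ points where the marked node becomes a cusp. At those $D$ has an ordinary cusp. Near an irreducible $(\delta+1)$-nodal curve, $\PP^{\delta+1}$ has one coordinate for each node. The branches of $\Sigma$ are the coordinate planes, and in each of them $D$ is the union of the two axes. So $D$ has at least $\binom{\delta+1}2N_{\delta+1}$ nodes.

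Let $\mathcal N$ be the line bundle $j^*T_\Sigma/T_B$ modulo torsion, of degree $\deg K_B-K_\Sigma.D-c$. By adjunction,
\beq{adj}
D^2\ \ge\ \deg\mathcal N+3c+\delta(\delta+1)N_{\delta+1}.
\eeq

A tangent vector to $\Sigma$ gives a first order deformation of the equation of the curve, which we can evaluate at the marked singular point. The result is zero if the singular point persists, so we get a map
$$
\mathcal N\longrightarrow L\otimes H\qquad\text{on }B.
$$
A change of local coordinates or of trivialisation alters the deformation by a unit and by an element of the Tjurina ideal, which vanishes at the singular point. So we may find the zeros of this map using the local models.

There is no zero where the marked point is a node or a cusp, since we can then add a constant to its local equation. At a tacnode $\mathcal N$ is generated by $\partial_w$ and the marked node is at $x=-v$. The map is $(x-v)^2|_{x=-v}=4v^2$, with a double zero. At a triple point, on the sheet $\beta=\gamma=0$, the generator is $\partial_\alpha$ and the marked node is $(-s,0)$. The map is $x|_{x=-s}=-s$, so each of the three sheets gives a simple zero. Therefore
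$$
\deg\mathcal N\ =\ a+z-2t-3r.
$$
Substituting this and \eqref{cusps} into \eqref{adj} gives the result.
\end{proof}

As a check, take plane quartics with $\delta=2$. There are $225$ binodal quartics in a net, and in a web there are $t=200$ tacnodal quartics, $c=840$ with a cusp and a node, and $170$ binodal ones with a node on a given line. So $(a,z,k)=(450,680,-510)$, in agreement with \eqref{cusps}, and $E=3250$. All $675$ trinodal quartics, reducible or not, give three nodes of $D$, so the proof yields $D^2=6\cdot675+3250=7300$. The Hodge index bound is $450^2/27=7500$.

\begin{thm} \label{main}
The inequality
$$
\delta N_\delta^2\ \ge\ (\delta+1)N_{\delta-1}N_{\delta+1}
$$
holds in each of the following cases.
\begin{enumerate}
\item $L$ is $(3\delta-1)$-very ample and $L^2\ge28\delta$.
\item $L$ is $(3\delta-1)$-very ample, $-K_S$ is nef and $L^2\ge11\delta$.
\item $(S,L)=(\PP^2,\O(d))$ and $\delta\le d(d+3)/10$.
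\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $N_{\delta+1}>0$. Smoothing nodes shows that $V_\delta$ and $V_{\delta-1}$ are nonempty, and since $3\delta-1\ge\delta+1$, Proposition \ref{list} applies.

Moreover $V_{\delta-1}$ is irreducible. In case (3) this is Harris' theorem \cite{Ha}. In the other cases, the curves singular at $\delta-1$ distinct ordered points form a projective bundle over the configuration space of $S$, and $V_{\delta-1}$ is the image of an open subset of it. By Bertini's theorem $\Sigma$ is irreducible. The Hodge index theorem on a resolution of $\Sigma$ gives $(D.H)^2\ge H^2\,D^2$, so by Proposition \ref{self},
$$
\delta^2N_\delta^2\ \ge\ N_{\delta-1}\big(\delta(\delta+1)N_{\delta+1}+E\big).
$$
It remains to show that $E\ge0$. From \eqref{bound1} we get
\beq{E1}
E\ \ge\ (3+8\epsilon)a+(3-16\epsilon)z-2k+15r.
\eeq
In case (2) we have $k\le0$ and $16\epsilon\le32/11<3$, so we are done.

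In case (1) we also use \eqref{bound2}, which gives $5E\ge35a-13z+14k-9r$. Adding 7 times \eqref{E1} eliminates $k$ and leaves
$$
12E\ \ge\ 56a+8(1-14\epsilon)z+96r.
$$
This is positive because $\epsilon\le1/14$.

In case (3) write $\deg_B\O_{\PP^2}(1)=nN_\delta$, so that $0\le n\le d-1$ by Proposition \ref{easy}. Then \eqref{E1} gives
$$
\frac E{N_\delta}\ \ge\ 3\delta+\frac{16\delta^2}{d^2}+\Big(3d+6-\frac{32\delta}d\Big)n.
$$
The right hand side is linear in $n$ and positive at $n=0$. At $n=d-1$ it equals
$$
3(d+2)(d-1)-29\delta+\frac{32\delta}d+\frac{16\delta^2}{d^2}\,.
$$
As $V_\delta\ne\emptyset$ we have $d\ge3$, so this is a decreasing function of $\delta\le d(d+3)/10$. Its value at $\delta=d(d+3)/10$ is $(13d^2-77d+252)/50$, which is positive for all $d$.
\end{proof}

\section{$K3$ and abelian surfaces}
Let $(S,L)$ be a very general primitively polarised $K3$ surface of genus $g$, so that $\operatorname{Pic}S=\Z L$ and $L^2=2g-2$. Writing $\sigma(n)$ for the sum of the divisors of $n$, set
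$$
f(q):=\sum_{n\ge1}n\sigma(n)q^n,\qquad P(q):=\prod_{n\ge1}(1-q^n)^{-24}.
$$
Bryan and Leung \cite{BL1} proved that the count of curves of geometric genus $h$ in $|L|$ through $h$ general points is the coefficient of $q^g$ in $f^hP$. These curves are nodal by \cite{Ch}, so this coefficient is $N_{g-h}$. A saddle point estimate covers the values of $\delta$ which Theorem \ref{main} leaves out.

\begin{thm} \label{K3}
If $g$ is sufficiently large then $N_\delta^2>N_{\delta-1}N_{\delta+1}$ for all $1\le\delta\le g-1$. In particular the sequence $N_0,\ldots,N_g$ is unimodal.
\end{thm}

\begin{proof}
By \cite{Kn}, a generator $L$ of $\operatorname{Pic}S$ is $n$-very ample as soon as $L^2\ge4n$. So Theorem \ref{main}(2) deals with $\delta\le(g-1)/6$. For the remaining $\delta$ put $h=g-\delta$, so that $0\le h-1<\frac56(g-1)$, and let $G:=f^{h-1}P$. Then $2(N_\delta^2-N_{\delta-1}N_{\delta+1})$ is the coefficient of $(qq')^g$ in
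\beq{two}
-\big(f(q)-f(q')\big)^2G(q)G(q').
\eeq
All constants below are independent of $g$ and $h$.

On $(0,1)$ the function $qG'/G$ increases from $h-1$ to $\infty$, so it equals $g$ at a unique point $e^{-s}$. Fix $s_0$ so large that $qf'/f\le7/6$ and $qP'/P\le1$ at $q=e^{-s_0}$. There $qG'/G<g$, so $s<s_0$. The number $m:=h-1+1/s$ tends to infinity with $g$, because a bound on $h$ and $1/s$ gives a bound on $g$. For $q=e^{-s(1+i\theta)}$ set
$$
\phi(\theta):=\frac{f(q)}{f(e^{-s})}\,,\qquad\psi(\theta):=\frac{P(q)}{P(e^{-s})}\,,\qquad\Psi:=\phi^{h-1}\psi\,e^{isg\theta}.
$$
For real $\theta$ these have modulus at most 1. By Cauchy's formula, our coefficient of \eqref{two} is a positive multiple of
\beq{int}
-\iint_{|\theta|,|\theta'|\le\pi/s}\big(\phi(\theta)-\phi(\theta')\big)^2\,\Psi(\theta)\Psi(\theta')\,d\theta\,d\theta'.
\eeq

We have $\log P=24\sum\sigma(n)q^n/n$, and $\sigma(n)/n$ has mean value $\zeta(2)$. So as $s\to0$,
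$$
s^3f(e^{-sw})\to2\zeta(2)w^{-3},\qquad s\log P(e^{-sw})\to24\zeta(2)w^{-1},
$$
locally uniformly on $\operatorname{Re}w>0$. Therefore $\log\phi$ and $s\log\psi$ are holomorphic on a fixed disc about $\theta=0$, and depend continuously on $s\in[0,s_0]$. Their second derivatives at $\theta=0$ are negative: for $s>0$ they are negative multiples of variances, and for $s=0$ they are $-3$ and $-48\zeta(2)$. Similarly $\phi'(0)=-i\mu$ with $\mu>0$ bounded away from 0 and $\infty$. Our choice of $s$ removes the linear term of $\log\Psi$, so
\beq{major}
\log\Psi(\theta)=-v\theta^2/2+O(m|\theta|^3),\qquad\text{with }v\asymp m.
\eeq
Fix $\theta_0>0$ small enough that $|\Psi|\le e^{-v\theta^2/4}$ on $[-\theta_0,\theta_0]$.

For $\theta_0\le|\theta|\le\pi/s$, the identity $|1-q|^2=(1-e^{-s})^2+4e^{-s}\sin^2(s\theta/2)$ shows that $(1-e^{-s})/|1-q|$ is at most a constant $\beta<1$. Now
$$
f-\frac{q(1+q)}{(1-q)^3}\qquad\text{and}\qquad\log P-\frac q{1-q}
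$$
have nonnegative coefficients. At $e^{-s}$ the two rational functions are comparable to $f(e^{-s})$ and to $1/s$ respectively, and at $q$ their moduli are at most $\beta$ times as large. Hence $|\phi|\le e^{-b}$ and $|\psi|\le e^{-b/s}$ for a constant $b>0$, and so $|\Psi|\le e^{-bm}$.

The part of \eqref{int} outside $[-\theta_0,\theta_0]^2$ is therefore $O(m^2e^{-bm})$. On this square we rescale by $\sqrt v$ and use \eqref{major} and dominated convergence. We find that \eqref{int} is asymptotic to
$$
\mu^2\iint_{\mathbb R^2}(\theta-\theta')^2e^{-v(\theta^2+\theta'^2)/2}\,d\theta\,d\theta'\ =\ \frac{4\pi\mu^2}{v^2}
$$
as $m\to\infty$. So it is positive for large $g$.
\end{proof}

Abelian surfaces behave differently. For a general polarisation $L$ of type $(1,n)$, the Gromov-Witten count of curves of genus $h$ in $|L|$ through $h-2$ points is $n/(h-1)$ times the coefficient of $q^n$ in $f^{h-1}$ \cite{BL2}. For $h=2$ this is $n^2\sigma(n)$. For $h=3$ it is $O(n^6)$, by Cauchy-Schwarz and the fact that $\sigma(n)/n$ has bounded mean square. For $h=4$ and $n\ge3$ it is at least a positive constant times $n^9$, since $\sigma(n)\ge n$. As $\sigma(n)/n$ is unbounded, log-concavity fails at genus 3 for infinitely many $n$.

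We know of no such failure for the plane. The quintic numbers \eqref{quintic}, for example, also satisfy \eqref{newton} at $\delta=5$, the one value which Theorem \ref{main} does not reach.

\end{document}
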